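\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nnh}{$e^+e^-\to\nu\bar\nu H$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Eb}{\bar E}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\begin{center}
{\large\bfseries\itshape Leading high-energy electroweak corrections to single Higgs production in $e^+e^-$ at two loops, three loops and all orders}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The electroweak corrections to \nnh\ are known completely at one loop. We obtain the leading power of $\ln s$ at every higher order, including real photon radiation and keeping the exact dependence on the weak mixing angle. The starting point is the known multi-Regge form of electroweak amplitudes. With $\tau=(\alpha/\pi s_W^2)\ln(s/M_H^2)$, the tree-level cross section is multiplied by $1-1.894\,\tau+2.352\,\tau^2-(2.76\pm0.03)\,\tau^3+\dots$ The one- and two-loop coefficients are given in closed form. The three-loop coefficient contains one double integral, which we bound analytically. The sum of the series is enclosed between two elementary functions that differ by less than $10^{-3}$ up to $\sqrt s=10$~TeV. At that energy the leading logarithms beyond one loop amount to $1$--$2\%$, depending on the scale in the logarithm. If real $Z$ radiation is also accepted, the series sums exactly to $\exp(-3\tau/4)$ and the Higgs distributions keep their tree-level shapes. We also give the double and single logarithms of the one-loop ``genuine weak'' correction in closed form. Subleading logarithms beyond one loop are not computed.
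\end{abstract}

\section{Introduction}

Measuring the couplings of the Higgs boson is a central purpose of every proposed lepton collider. At a few hundred GeV the main source of Higgs bosons is Higgs-strahlung, $e^+e^-\to ZH$, whose rate falls like $1/s$. In the TeV range it is overtaken by $W$ fusion, $e^+e^-\to\nu_e\bar\nu_eH$, whose tree-level rate grows like $\ln s$ \cite{tree}. A 10~TeV muon collider, to which all that follows applies equally, would produce about $8\times10^6$ Higgs bosons with $10~{\rm ab}^{-1}$ \cite{vbf}. Such a sample calls for predictions well below the per-cent level.

The complete ${\cal O}(\alpha)$ corrections to \nnh\ were first obtained by B\'elanger {\it et al.} \cite{grace}. Denner, Dittmaier, Roth and Weber \cite{ddrw} computed them independently and added higher-order initial-state radiation through structure functions. Both calculations are numerical. Higgs-strahlung has since been taken to two loops \cite{zh}, and the mixed QCD--electroweak corrections to the $HWW$ vertex are available \cite{hww}. For the fusion cross section we know of no result on the gauge-boson corrections beyond one loop, other than collinear photon radiation.

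The usual high-energy methods do not fill this gap. Sudakov approximations \cite{adp} require a hard subprocess far above the weak scale, whereas $W^+W^-\to H$ takes place at that scale whatever the collider energy. Electroweak parton distributions sum logarithms of the hard scale, and in a recent implementation the longitudinal $W$ distribution accordingly stays at lowest order \cite{ewpdf}. The logarithm that does grow in single Higgs production is the rapidity interval between the two neutrinos. In this letter we sum its leading powers, that is, the terms of relative order $\alpha^n\ln^n s$ for all $n$.

A diagrammatic calculation of this $2\to3$ process at two or three loops is not needed for that purpose. The leading logarithms follow from the reggeisation of the $W$, found by Fadin, Kuraev and Lipatov in the $SU(2)$ Higgs model \cite{fkl}. The production amplitudes for $SU(2)\times U(1)$ were worked out by Bartels, Lipatov and Peters \cite{blp}. These amplitudes are our input, and we do not rederive them. They have been used to study vector-boson scattering and the Pomeron of the massive theory \cite{blp,lls}. What is new here is the evolution equation for the single Higgs final state, its solution, and the resulting corrections to the cross section.

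\section{Tree-level limit, setting up the all-order calculation}

We take $M_W=80.377$~GeV, $M_Z=91.1876$~GeV, $M_H=125$~GeV and $G_\mu=1.16638\times10^{-5}~{\rm GeV}^{-2}$, so that $c_W^2=1-s_W^2=M_W^2/M_Z^2=0.77695$. Define
\begin{equation}
a=\frac{g^2}{4\pi^2}=\frac{\alpha}{\pi s_W^2},\qquad Y=\ln\frac{s}{M_H^2},\qquad \tau=aY,\qquad \rho=\frac{M_Z}{M_W}.
\end{equation}
Changing the renormalisation scheme, or the scale in $Y$, affects only subleading logarithms. Unless $M_W$ is displayed we work in units $M_W=1$. For a transverse momentum $\q$ we write
\begin{equation}
D=\q^2+1,\qquad w=\frac1D,\qquad [dq]=\frac{d^2\q}{\pi D^2},\qquad \av f=\int[dq]\,f .
\end{equation}
If $f$ does not depend on the azimuth, $\av f=\int_0^1dw\,f$.

The final state is $\nu\bar\nu H$ with any number of photons. We also allow each radiated on-shell $Z$ to be accepted with a fixed probability $\epsilon$. The observable of \cite{grace,ddrw} has $\epsilon=0$. Accepting invisible $Z$ decays gives $\epsilon\simeq0.2$, and accepting all $Z$ bosons gives $\epsilon=1$.

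At high energy Higgs-strahlung and its interference with fusion are suppressed by a power of $s$. For $e^-_L(p_1)\,e^+_R(p_2)\to\nu(k_1)\,\bar\nu(k_2)\,H$, with $t_i=(p_i-k_i)^2$, the fusion diagram gives
\begin{equation}
|{\cal A}|^2=\frac{4g^6\,(p_1\cdot k_2)(p_2\cdot k_1)}{(1-t_1)^2(1-t_2)^2}\;\longrightarrow\;\frac{g^6s^2}{D_1^2D_2^2}.
\end{equation}
The limit applies when the Higgs is far in rapidity from both neutrinos, and $\q_{1,2}$ are the transverse momenta of the exchanged $W$'s. When $n$ bosons are produced between the neutrinos at well separated rapidities $y_i$, the phase space is
\begin{equation}\label{ps}
d\Phi=\frac1{2s}\prod_{i=1}^{n+1}\frac{d^2\q_i}{(2\pi)^2}\prod_{i=1}^n\frac{dy_i}{4\pi}.
\end{equation}
Taking $n=1$, with the flux factor $1/2s$ and the spin average $1/4$, we recover the familiar result
\begin{equation}
\sigma_{\rm tree}=\sigma_0\,[\,Y+{\cal O}(1)\,],\qquad \sigma_0=\frac a4\,\frac{g^4}{64\pi M_W^2}=\frac{\alpha^3}{16s_W^6M_W^2}.
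\end{equation}

The leading logarithms at higher orders come from the same multi-Regge configurations. All the bosons we accept are neutral, so a $W$ is exchanged across every rapidity gap $\Delta y_i$. With virtual corrections included to all orders in the leading-logarithmic approximation, the amplitude is, up to a phase,
\begin{equation}\label{mrk}
{\cal A}_n=g^2s\prod_{i=1}^{n+1}\frac{e^{\omega(\q_i)\Delta y_i}}{D_i}\prod_{i=1}^n\Gamma_i ,
\end{equation}
see Eqs.~(26), (27), (31), (43) and (64) of \cite{blp}. For a boson of momentum $k$ and polarisation $\varepsilon$, emitted between the exchanges $\q$ and $\q'$, the vertices are
\begin{gather}
\Gamma_H=g,\qquad \Gamma_\gamma=gs_W\,C\cdot\varepsilon^*,\qquad \Gamma_Z=gc_W\,C\cdot\varepsilon^*,\nonumber\\
C=-(q+q')_\perp-p_1\Big(\frac{D}{k\cdot p_1}-\frac{k\cdot p_2}{p_1\cdot p_2}\Big)+p_2\Big(\frac{D'}{k\cdot p_2}-\frac{k\cdot p_1}{p_1\cdot p_2}\Big).
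\end{gather}
With a small photon mass $\lambda$ as infrared regulator, the $W$ trajectory is given by
\begin{gather}
2\omega(\q)=-a\,[\,s_W^2U_\lambda(\q)+c_W^2U_\rho(\q)\,],\label{traj}\\
U_m(\q)=\int[dq']\,K_m(\q,\q'),\qquad K_m(\q,\q')=\frac{DD'}{(\q-\q')^2+m^2}.
\end{gather}
As shown in the Appendix,
\begin{equation}\label{Um}
U_m=\int_{-\infty}^{\infty}\frac{D\,d\eta}{D+m^2+2m\cosh\eta}=\frac{D\,\xi}{m\sinh\xi},\qquad D+m^2=2m\cosh\xi .
\end{equation}
Thus $U_\lambda\to\ln(D^2/\lambda^2)$ as $\lambda\to0$. The function $U\equiv U_\rho$ is increasing and concave in $D$, and its smallest value is $U_{\min}=\ln\rho^2/(\rho^2-1)=0.8791$.

The external particles in \cite{blp} are bosons, so the use of leptons in Eq.~(\ref{mrk}) needs a comment. An external particle enters the odd-signature charged exchange through the difference between its direct and crossed couplings to two bosons, which is a commutator of gauge charges. The commutators that occur are
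\[
[Q,T^\pm]=[T^3,T^\pm]=\pm T^\pm,\qquad [T^3-s_W^2Q,T^\pm]=\pm c_W^2T^\pm .
\]
They do not depend on the representation or on the hypercharge. A lepton therefore sources the same exchange as a transverse gauge boson, and only the end vertices change. They equal $g/\sqrt2$, as used in Eq.~(\ref{mrk}). Even-signature exchanges, fermion loops and the Higgs self-coupling all lose at least one power of $Y$.

We now square the amplitude. Since $k\cdot C=\q^2-\q'^2-D+D'=0$, the polarisation sum is $-C^2$ for both the photon and the $Z$. The mass-shell condition for a boson of mass $m$ reads $2(k\cdot p_1)(k\cdot p_2)/(p_1\cdot p_2)=(\q-\q')^2+m^2$. It gives
\begin{equation}
-C^2=(\q+\q')^2+(\q-\q')^2+m^2-2D-2D'+4K_m=4K_m-4+m^2 .
\end{equation}
By Eqs.~(\ref{ps}) and (\ref{mrk}), each emission contributes a factor $a\,dy\,[dq']$ times $\sum|\Gamma|^2/4g^2$. The latter equals
\begin{equation}\label{real}
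H:\ \ \tfrac14,\qquad \gamma:\ \ s_W^2(K_\lambda-1),\qquad Z:\ \ c_W^2(K_\rho-1)+\tfrac14 ,
\end{equation}
where we have used $c_W^2\rho^2=1$ and dropped a term of order $\lambda^2$.

The sum over rapidity-ordered photons and $Z$'s, with a factor $e^{2\omega\Delta y}$ in each gap, is the Dyson series of an operator exponential $e^{-a y h}$. Here $-h$ is the sum of $2\omega/a$, the photon kernel and $\epsilon$ times the $Z$ kernel. Introduce
\begin{equation}
Pf=\av f,\qquad (T_mf)(\q)=\int[dq']\,K_m(\q,\q')\,[f(\q)-f(\q')].
\end{equation}
Then
\begin{equation}\label{h}
h=s_W^2T_\lambda+\epsilon\,c_W^2T_\rho+(1-\epsilon)\,c_W^2U+bP,\qquad b=s_W^2+\epsilon\big(c_W^2-\tfrac14\big).
\end{equation}
The Higgs kernel in Eq.~(\ref{real}) is $P/4$. It has rank one, and so it cuts the ladder into two independent parts. For a Higgs of rapidity $y$, with $|y|<Y/2$, we obtain
\begin{equation}\label{dsdy}
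\frac{d\sigma}{dy}=\sigma_0\,F\Big(\frac\tau2-ay\Big)F\Big(\frac\tau2+ay\Big),\qquad F(\tau)=\av{e^{-\tau h}1},
\end{equation}
where $1$ denotes the constant function. Integrating over $y$,
\begin{equation}\label{R}
\sigma=\sigma_0Y\,R(\tau),\qquad R(\tau)=\int_0^1dx\,F(x\tau)\,F\big((1-x)\tau\big).
\end{equation}

Besides the Ward identity $k\cdot C=0$, these formulae pass three checks. The first is infrared finiteness. For real $f$,
\begin{equation}\label{form}
\av{f\,T_mf}=\frac12\int[dq][dq']\,K_m\,[f(\q)-f(\q')]^2 .
\end{equation}
This is non-negative and, for smooth $f$, increases to a finite limit as $m\to0$. We may therefore set $\lambda=0$ in Eq.~(\ref{h}), and $0\le T_\rho\le T_0$.

The second check concerns large transverse momenta, which we have integrated up to infinity. Consider smooth functions whose $j$-th derivatives are of order $D^{-j/2}(1+\ln D)^n$ for all $j$. In $T_mf$ the region $\q'\simeq\q$ converges uniformly in $m$ because of the subtraction. The region $|\q'|\gg|\q|$ converges as a power, and the region $|\q'|\ll|\q|$ supplies one logarithm. Hence $h$ maps this class into the same class with $n+1$ in place of $n$. The measure $[dq]$ falls as a power, so all the moments $\av{h^n1}$ are finite and insensitive to the kinematic boundary.

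The third check tests the relative weights in Eqs.~(\ref{traj}) and (\ref{real}). If any number of photons, $Z$'s and Higgs bosons is accepted, $h$ is replaced by $h|_{\epsilon=1}-P/4$. This is the forward kernel of the neutral odd-signature channel, so it must reproduce the neutral trajectory of \cite{blp}. Their Eq.~(56) gives $\omega_n(0)=-g^2/8\pi^2=-a/2$. Acting on the constant function we find $s_W^2+c_W^2-\frac14-\frac14=\frac12$, as required.

\section{Results}

\subsection{Two-loop and three-loop results}

The photonic part of $h$ can be diagonalised exactly. Only azimuth-independent functions occur in $F$, and the azimuthal average of $K_0$ is $DD'/|D-D'|=1/|w-w'|$. Thus
\begin{equation}\label{T0}
(T_0f)(w)=\int_0^1dw'\,\frac{f(w)-f(w')}{|w-w'|},\qquad T_0\,w^\ell=2H_\ell\,w^\ell-\sum_{j=1}^\ell\frac{w^{\ell-j}}{j},
\end{equation}
where $H_\ell=\sum_{j=1}^\ell1/j$. The operator is symmetric and does not raise the degree of a polynomial. Its eigenfunctions are therefore the Legendre polynomials in $2w-1$, with eigenvalues $2H_\ell$.\footnote{This integral operator was diagonalised by Tuck in hydrodynamics \cite{tuck}. If $\q$ is viewed as a stereographic coordinate, $[dq]$ is the uniform measure on a sphere and $K_0=1/\sin^2(\theta/2)$ is rotation invariant. The symmetry is of the Fock--Wick--Cutkosky type discussed in \cite{chh}, and is related to the dual conformal symmetry of the massless kernel \cite{dual}.} In particular $T_0+P\ge1$, and
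\begin{equation}\label{Emin}
h\ge E_{\min}\equiv s_W^2+(1-\epsilon)\,c_W^2U_{\min}.
\end{equation}

By the spectral theorem, $F(\tau)$ is the mean of $e^{-\tau E}$ over a probability distribution supported on $E\ge E_{\min}$. Let $\Eb$, $V$ and $S$ be its mean, variance and third central moment. Put $u_n=\av{U^n}$ and $v=u_2-u_1^2$. Since $T_m1=0$, Eq.~(\ref{h}) gives
\begin{equation}\label{h1}
h\,1=\Eb+\chi,\qquad \chi=(1-\epsilon)\,c_W^2\,(U-u_1),\qquad \av\chi=0 .
\end{equation}
It follows that $V=\av{\chi^2}$ and $S=\av{\chi\,(h-\Eb)\chi}$. With $J_m=\av{U\,T_mU}$,
\begin{align}
\Eb&=(1-\epsilon)\,(s_W^2+c_W^2u_1)+\tfrac34\,\epsilon,\label{Ebar}\\
V&=(1-\epsilon)^2c_W^4\,v,\\
S&=(1-\epsilon)^3c_W^6\,(u_3-3u_1u_2+2u_1^3)+(1-\epsilon)^2c_W^4\,\big(s_W^2J_0+\epsilon\,c_W^2J_\rho-b\,v\big).
\end{align}

The $u_n$ are calculated in the Appendix. Define $\xi_0=-\ln c_W$ and $\varphi=2\arcsin(\rho/2)$. In terms of the Clausen function $\Cl_2(\varphi)=\sum_{j\ge1}\sin(j\varphi)/j^2$ and of $\Li^-_n(z)=\Li_n(z)-\Li_n(-z)$,
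\begin{align}
u_1&=\frac{2\,\Cl_2(\varphi)}{\sin\varphi}=2.1505,\label{u1}\\
u_2&=2c_W\big[\xi_0^2\,\Li^-_1(c_W)+2\xi_0\,\Li^-_2(c_W)+2\,\Li^-_3(c_W)\big]=7.4028,\label{u2}\\
u_3&=6u_2+\frac{4c_W^2}{s_W^2}\,\xi_0^3+6\xi_0^2\ln s_W^2-6\xi_0\,\Li_2(c_W^2)-3\,\Li_3(c_W^2)=40.883 .\label{u3}
\end{align}
The $J_m$ are the convergent integrals (\ref{form}) with the elementary function (\ref{Um}) in place of $f$. We have not reduced them to polylogarithms. Their weight in the result is small, and the Appendix shows that
\begin{equation}\label{Jb}
5.55<2v\le J_0\le8\zeta(3)\,(1+\rho\,e^{-3})^2<10.74,\qquad 0\le J_\rho\le J_0 .
\end{equation}

According to Eq.~(\ref{R}), $R(\tau)$ is the mean of $e^{-\tau X}$ with $X=xE+(1-x)E'$. Here $x$ is uniform on $[0,1]$, and $E$ and $E'$ are drawn independently from the spectral distribution. The means of $x^2+(1-x)^2$ and $x^3+(1-x)^3$ are $2/3$ and $1/2$. Hence $X$ has mean $\Eb$, variance $2V/3$ and third central moment $S/2$. Expanding the exponential,
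\begin{gather}
R(\tau)=1-r_1\tau+r_2\tau^2-r_3\tau^3+\dots,\nonumber\\
r_1=\Eb,\qquad r_2=\frac{\Eb^2}2+\frac V3,\qquad r_3=\frac{\Eb^3}6+\frac{\Eb V}3+\frac S{12}.\label{rn}
\end{gather}
For the observable of \cite{grace,ddrw}, the relative two-loop correction is therefore
\begin{equation}\label{two}
\delta^{(2)}=\Big(\frac{\alpha}{\pi s_W^2}\Big)^2\left[\frac{(s_W^2+c_W^2u_1)^2}{2}+\frac{c_W^4\,(u_2-u_1^2)}{3}\right]\ln^2\frac{s}{M_H^2}+{\cal O}(\alpha^2\ln s).
\end{equation}
It includes the double-virtual, real-virtual and double-real contributions. The coefficients are independent of the Higgs and top masses, and are listed in Table~\ref{tab1}.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
accepted radiation & $r_1$ & $r_2$ & $r_3$\\
\hline
photons ($\epsilon=0$) & $1.894$ & $2.352$ & $2.76\pm0.03$\\
photons and invisible $Z$'s ($\epsilon=0.2$) & $1.665$ & $1.744$ & $1.68\pm0.05$\\
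photons and all $Z$'s ($\epsilon=1$) & $3/4$ & $9/32$ & $9/128$\\
\hline
\end{tabular}
\caption{\label{tab1}\em Leading-logarithmic coefficients at one, two and three loops. The intervals follow from the inequalities (\ref{Jb}).}
\end{table}

Equation~(\ref{dsdy}) also gives the shape of the rapidity distribution. Since $\ln F=-\Eb\tau+V\tau^2/2+\dots$, the distribution is proportional to $1+Va^2y^2+{\cal O}(a^3)$. The one-loop logarithm is thus independent of the Higgs rapidity, in line with the weak angular dependence reported in \cite{ddrw}. The first distortion appears at two loops.

\subsection{Summing the series}

For $\epsilon=1$ the function $\chi$ in Eq.~(\ref{h1}) vanishes, and the constant function is an eigenfunction of $h$ with eigenvalue $3/4$. The cancellation responsible is the one behind the bootstrap of \cite{fkl,blp}. It gives the whole leading-logarithmic series in closed form:
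\begin{equation}\label{exact}
\sigma(\nu\bar\nu H+\text{any number of }\gamma,Z)=\sigma_{\rm tree}\,\Big(\frac{s}{M_H^2}\Big)^{-3\alpha/(4\pi s_W^2)} .
\end{equation}
The transverse momentum of the Higgs is the difference of the two $\q$'s next to its vertex. Each of these is distributed as $[dq]\,e^{-\tau'h}1$, with $\tau'=\tau/2\mp ay$. For $\epsilon=1$ this is a constant multiple of $[dq]$. Equation~(\ref{exact}) therefore also holds at fixed Higgs rapidity and fixed transverse momentum.

For $\epsilon<1$ we bound $R$ from both sides. Let $z=X-\Eb$ and $\Delta=\Eb-E_{\min}$, so that $z\ge-\Delta$. For $\tau\ge0$,
\[
1-\tau z+\frac{\tau^2z^2}2-\frac{\tau^3z^3}6\;\le\;e^{-\tau z}\;\le\;1-\tau z+z^2\,\frac{e^{\tau\Delta}-1-\tau\Delta}{\Delta^2}.
\]
The left inequality is Taylor's theorem. The right one, used by Bennett \cite{bennett}, holds because $(e^u-1-u)/u^2$ increases with $u$. Taking means gives, for all $\tau\ge0$,
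\begin{equation}\label{bounds}
1+\frac{V\tau^2}3-\frac{S\tau^3}{12}\;\le\;e^{\Eb\tau}R(\tau)\;\le\;1+\frac{2V}3\,\frac{e^{\tau\Delta}-1-\tau\Delta}{\Delta^2}.
\end{equation}
For $\epsilon=0$ we have $V=1.677$, $\Delta=0.988$ and $S<7.18$. The two bounds then differ by less than $10^{-3}$ for $\tau\le0.1$.

The behaviour at large $\tau$ can also be found. The eigenvalues of $T_0$ tend to infinity and the other terms of $h$ are non-negative, so $h$ has a discrete spectrum. The real-emission kernels are squared amplitudes and hence non-negative. Replacing $f$ by $|f|$ therefore cannot increase $\av{f\,hf}$, and the lowest eigenvalue $E_0$ has a non-negative eigenfunction. This eigenfunction overlaps with the constant function, so both $F$ and $R$ approach a constant times $e^{-E_0\tau}$.

For $\epsilon=0$, Eq.~(\ref{Emin}) gives $E_0>0.906$. For an upper bound we use the trial function $f=\sqrt5\,w^2$. Equation~(\ref{T0}) gives $\av{f\,(T_0+P)f}=53/36$. Moreover $\av{f^2D}=5/4$, so by concavity $\av{f^2U}\le U|_{D=5/4}=1.0604$. Hence $E_0<1.153$. With $a=\sqrt2G_\mu M_W^2/\pi^2=0.010797$, the leading-logarithmic sum behaves as
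\begin{equation}
\sigma\propto s^{-aE_0}\ln s,\qquad 0.0097<aE_0<0.0125 .
\end{equation}
In this approximation the logarithmic rise of the fusion cross section eventually turns into a slow power-law decrease, although only far above collider energies.

\subsection{Separating the QED corrections}

In \cite{grace} a genuine weak correction $\delta_W$ is defined by subtracting the universal $s$-channel QED factor from the virtual and soft corrections. Its energy dependence was found there numerically. We can now give its asymptotic form.

The only charged external particles are the beams, so soft emission cancels in the subtraction. What is left is the full virtual correction minus the contribution of the QED vertex,
\begin{equation}
\delta_V^{\rm QED}=\frac\alpha\pi\Big[(L_e-1)\ln\frac{\lambda^2}{m_e^2}-\frac{L_e^2}2+\frac32L_e+\frac{2\pi^2}3-2\Big],\qquad L_e=\ln\frac s{m_e^2}.
\end{equation}
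With $L=\ln(s/M_W^2)$, and $\lambda$ in units of $M_W$, the part of this expression that depends on $s$ is $(\alpha/\pi)\,[L\ln\lambda^2-L^2/2+3L/2]$.

By Eq.~(\ref{mrk}), the full virtual correction is $2\omega(\q_1)\Delta y_1+2\omega(\q_2)\Delta y_2$ plus terms that do not grow with $s$. We average it over the tree-level distribution, which is flat in rapidity. The two ends of the rapidity range carry a fraction ${\cal O}(1/L)$ of the cross section and so affect only the constant term. Using $\av{\ln D}=1$,
\begin{equation}
\delta_V=\av{2\omega}L+{\cal O}(1)=-\Big[\frac\alpha\pi\,(2-\ln\lambda^2)+a\,c_W^2u_1\Big]L+{\cal O}(1).
\end{equation}
The photon mass cancels in the difference, which is an independent test of the normalisation of Eq.~(\ref{traj}) for external leptons. We find
\begin{equation}\label{dW}
\delta_W=\frac{\alpha}{2\pi}\left[L^2-\Big(7+\frac{4c_W^2}{s_W^2}\,\frac{\Cl_2(\varphi)}{\sin\varphi}\Big)L+{\cal O}(1)\right]
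=\frac\alpha{2\pi}\big[L^2-21.98\,L+{\cal O}(1)\big].
\end{equation}
The positive double logarithm comes entirely from subtracting an annihilation form factor from a $t$-channel process. It is absent from the photon-inclusive cross section, and should not be exponentiated as if it were a weak effect.

Between $400$~GeV and $1$~TeV the logarithms in Eq.~(\ref{dW}) lower $\delta_W$ by $2.9$ percentage points. The full calculation \cite{grace}, for $M_H=150$~GeV, shows a fall of the $t$-channel correction from about $7\%$ to about $5\%$. These energies are not asymptotic, so agreement in sign and rough size is all that can be expected.

\subsection{Size of the corrections in the $G_\mu$ scheme}

The new terms can be added to the existing prediction $\sigma_{\rm NLO}$ through
\begin{equation}\label{match}
\sigma=\sigma_{\rm NLO}+\sigma_{\rm tree}\,\delta_{\ge2},\qquad \delta_{\ge2}=R(\tau)-1+\Eb\tau .
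\end{equation}
This formula is exact at one loop and contains the leading logarithm at every higher order. The structure-function terms of \cite{ddrw} may be kept in $\sigma_{\rm NLO}$ without counting a leading logarithm twice. The reason is that the valence structure function has unit integral. Its term of order $\alpha^n$, convoluted with a cross section linear in $\ln s$, therefore yields at most $n$ powers of $\ln s$, against $n+1$ here.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\sqrt s$ & $-r_1\tau$ & $r_2\tau^2$ & $-r_3\tau^3$ & $R-1$ & $\delta_{\ge2}$ & $\delta_{\ge2}$, $Y\to Y-3$\\
\hline
3 TeV & $-13.00$ & $1.11$ & $-0.09$ & $-11.96\pm0.02$ & $1.0$ & $0.3$\\
10 TeV & $-17.92$ & $2.11$ & $-0.23$ & $-16.00\pm0.04$ & $1.9$ & $0.9$\\
30 TeV & $-22.41$ & $3.30$ & $-0.46$ & $-19.48\pm0.06$ & $2.9$ & $1.6$\\
\hline
\end{tabular}
\caption{\label{tab2}\em Leading-logarithmic corrections in per-cent, for $\epsilon=0$ and $a=0.010797$. All entries are values of Eqs.~(\ref{rn}) and (\ref{bounds}). The intervals refer to the summation of the leading logarithms and do not cover subleading terms.}
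\end{table}

Table~\ref{tab2} shows the size of the effect. The scale in $Y$ is not fixed at our accuracy, and the constant accompanying $Y$ is sizeable already at tree level. At 10~TeV, where $Y=8.8$, the rate quoted in \cite{vbf} is about $0.8$~pb. With $\sigma_0=147$~fb this is close to $\sigma_0(Y-3)$. The last column therefore repeats the evaluation with $Y-3$. The difference between the last two columns is an indication of the subleading logarithms, not a bound on them. With either choice, the terms beyond one loop at 10~TeV are of order one per-cent or more.

The corrections are much smaller when $Z$ radiation is accepted. At 10~TeV, Eq.~(\ref{exact}) gives $R-1=-6.9\%$, of which only $+0.25\%$ arises beyond one loop.

\section{Conclusions}

Starting from the multi-Regge form of electroweak amplitudes, we have extended the one-loop prediction for \nnh\ by the leading high-energy logarithm at every order. The two-loop term is given in closed form in Eq.~(\ref{two}). For the photon-inclusive cross section the three-loop coefficient is fixed to about $1\%$, and Eq.~(\ref{bounds}) determines the sum of the series to better than one per-mil up to 10~TeV. When $Z$ radiation is included the sum is the pure power (\ref{exact}). The same input gives the analytic energy dependence (\ref{dW}) of the weak correction defined in \cite{grace}.

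This is not a complete two-loop calculation. It is meant for multi-TeV energies and does not improve the prediction near the $ZH$ threshold. At 10~TeV the new terms amount to $1$--$2\%$, so a per-mil prediction will need them together with the next-to-leading logarithms. The latter require the two-loop $W$ trajectory and the next-to-leading corrections to the emission kernels and lepton vertices.

\appendix
\section{Appendix}

Combining the two propagators in $U_m$ with a Feynman parameter gives
\begin{equation}
U_m=D\int\frac{d^2\q'}{\pi}\frac{1}{D'\,[(\q-\q')^2+m^2]}=\int_0^1\frac{D\,dx}{x(1-x)D+(1-x)^2+xm^2}.
\end{equation}
The substitution $x/(1-x)=e^\eta/m$ leads to the first form of Eq.~(\ref{Um}). The second follows from $\int_{-\infty}^\infty d\eta/(\cosh\xi+\cosh\eta)=2\xi/\sinh\xi$.

The moment $u_1$ is a two-dimensional two-loop vacuum integral, of a type known to give Clausen functions \cite{dt}:
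\begin{equation}
u_1=\int\frac{d^2\q\,d^2\q'}{\pi^2}\,\frac1{DD'\,[(\q-\q')^2+\rho^2]}.
\end{equation}
We integrate first at fixed $\mathbf k=\q-\q'$. Equation~(\ref{Um}) with $m=1$ gives $\xi/\sinh\xi$ for this integral, where $\mathbf k^2+2=2\cosh\xi$. Since $\rho^2=2-2\cos\varphi$,
\begin{equation}
u_1=\int_0^\infty\frac{\xi\,d\xi}{\cosh\xi-\cos\varphi}=\frac2{\sin\varphi}\sum_{j\ge1}\sin(j\varphi)\int_0^\infty d\xi\,\xi\,e^{-j\xi},
\end{equation}
which is Eq.~(\ref{u1}).

For the next two moments we use $u_n=\int_1^\infty dD\,U^n/D^2$ with $D=2\rho\cosh\xi-\rho^2$. The lower limit $D=1$ corresponds to $\xi=\xi_0$, and
\begin{align}
u_2&=2c_W\int_{\xi_0}^\infty\frac{\xi^2\,d\xi}{\sinh\xi},\\
u_3&=2\int_{\xi_0}^\infty\frac{(2c_W\cosh\xi-1)\,\xi^3\,d\xi}{\sinh^2\xi}
=6u_2+\frac{8c_W^2}{s_W^2}\,\xi_0^3-2\int_{\xi_0}^\infty\frac{\xi^3\,d\xi}{\sinh^2\xi}.
\end{align}
The last step is an integration by parts, with $\sinh\xi_0=s_W^2/2c_W$. We now insert $1/\sinh\xi=2\sum_{j\ {\rm odd}}e^{-j\xi}$ and $1/\sinh^2\xi=4\sum_{j\ge1}j\,e^{-2j\xi}$. Integrating term by term gives Eqs.~(\ref{u2}) and (\ref{u3}).

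It remains to prove Eq.~(\ref{Jb}). The bounds on $J_\rho$ follow from Eq.~(\ref{form}). The lower bound on $J_0$ holds because $T_0\ge2$ on functions of zero mean. For the upper bound we first show that $\dot U\equiv dU/d\ln D$ satisfies
\begin{equation}\label{lip}
0\le\dot U\le\kappa\equiv2+2\rho\,e^{-3}.
\end{equation}
Put $p=D+\rho^2=2\rho\cosh\xi$. The integral form of Eq.~(\ref{Um}) shows that $0\le\dot U\le U$. For $p\le4$ this is enough, because there $U\le U|_{p=4}=\sqrt{4-\rho^2}\;{\rm arccosh}(2c_W)=1.92$.

For $p>4$ let $\Lambda=p^2-4\rho^2$, so that $U=2D\xi/\sqrt\Lambda$ and $d\xi/dD=1/\sqrt\Lambda$. Differentiating,
\begin{equation}
\dot U-2=\frac{\rho^2}{\Lambda}\,\big[(p-4)(U-4)-2(4-\rho^2)\big].
\end{equation}
The right-hand side is negative if $U\le4$. If $U>4$ we use two estimates. First, $\Lambda-D^2=\rho^2(2p-4-\rho^2)>0$, so $U<2\xi$. Second, $(p-4)/\Lambda<1/(p+2\rho)<e^{-\xi}/\rho$. Together they give $\dot U-2<\rho\,(2\xi-4)\,e^{-\xi}\le2\rho\,e^{-3}$, which proves Eq.~(\ref{lip}).

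Consequently $|U(w)-U(w')|\le\kappa\,|\ln(w/w')|$. Setting $w'=tw$,
\begin{equation}
J_0=\int_0^1dw\int_0^wdw'\,\frac{[U(w)-U(w')]^2}{w-w'}\le\kappa^2\int_0^1dt\,\frac{\ln^2t}{1-t}=2\zeta(3)\,\kappa^2 .
\end{equation}

\end{document}
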